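\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GL}{GL}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\cpt}{\trianglelefteq}

\title[The socle of a product of two ladders]{A Short Proof of the Socle Formula for a Product of Two Ladder Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
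Fischer and Reibnegger showed that the socle of the representation of $\GL_n(F)$ induced from a permissible pair of ladders is given by a single round of union-intersections. We give a short proof which uses neither the Lapid--M\'inguez recursion nor the M\oe glin--Waldspurger algorithm. It works without permissibility, and so gives a formula of the same kind for every pair of ladders, as they asked for. We also deduce their $(n+1)$-to-$1$ theorem, conjectured by Lapid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F$ be a non-Archimedean local field. Zelevinsky \cite{Zel80} labelled the irreducible smooth representations $Z(\m)$ of the groups $\GL_n(F)$ by multisegments $\m$, and one would like to describe parabolic induction in terms of these labels. For ladders $\ml_1,\ml_2$, Lapid and M\'inguez \cite{LM16} proved that $Z(\ml_1)\times Z(\ml_2)$ has an irreducible socle $Z(\soc(\ml_1,\ml_2))$. They computed it by a recursion involving the M\oe glin--Waldspurger algorithm and its inverse. There is also a geometric description by generic extensions, which is valid well beyond ladders \cite{LM25,LM26,Dro26}.

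Explicit formulas for $\soc(\ml_1,\ml_2)$ were found by Gurevich \cite{Gur21} for regular pairs, using quantum groups, and by Gurevich and Lapid \cite{GL21} for a class of dominant pairs, using the Robinson--Schensted--Knuth (RSK) correspondence. For snake modules over quantum affine algebras, Brito and Moura \cite{BM25} treated two ladders of equal size in which each segment of one precedes the corresponding segment of the other. Fischer and Reibnegger \cite[Theorem 4.1]{FR26} proved a formula $\soc(\ml_1,\ml_2)=\Psi(\ml_1,\ml_2)$ for all \emph{permissible} pairs. Here $\Psi$ splits the pair at a cut-off, matches segments greedily on each side, and replaces matched segments by their union and intersection. Their proof verifies the Lapid--M\'inguez recursion for $\Psi$. This takes a long case analysis, because a M\oe glin--Waldspurger step can move the cut-off, shift the matching and destroy segments.

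In this paper we prove their theorem by an induction in which segments are deleted but never moved. The same induction computes the socle for arbitrary pairs of ladders, which answers the question in \cite[Remark 3.3]{FR26}.

\subsection{Reading a Word from Both Ends}

We shuffle the segments of $\ml_1$ (white) and $\ml_2$ (black) into one word. A \emph{block} is a stretch of this word, with equally many letters of each colour, in which for every $t$ the $t$-th white segment comes before the $t$-th black one and their union is a segment. Theorem \ref{thm:main} says that $\soc(\ml_1,\ml_2)$ is obtained by applying union-intersection to these pairs in every maximal block.

The proof starts from a Jacquet module computation, which leaves only two candidates for the socle. Either the first letter survives unchanged, or it undergoes union-intersection with the first black letter, and in both cases the remainder is the socle for a shorter word. By duality the same holds for the last letter. In a shortest counterexample the formula must therefore be wrong at both ends. But the choice at one end affects the other end only if the whole word is a block, and for a block an explicit intertwining map excludes the wrong candidate.

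Several ingredients are taken from earlier work. For regular pairs, the word and its order-preserving matching appear in \cite{Gur21}. Lemma \ref{lem:peel} is a variant of the Jacquet module arguments of \cite{LM16}. In Lemma \ref{lem:two} we split off the segments with the least beginning, as in \cite{Gur20}. The map in Lemma \ref{lem:block} is the counterpart of one constructed in \cite{BM25}, and we obtain it by a standard argument in the spirit of \cite{KKKO15}.

\subsection{Outline of the Paper}

Section \ref{sec:prelim} fixes notation and states the results we quote. In Section \ref{sec:comb} we define the matching and check that it is the one of \cite{FR26} when the pair is permissible. The socle formula is proved in Section \ref{sec:main}, and the $(n+1)$-to-$1$ theorem in Section \ref{sec:rsk}. None of the proofs uses a result of \cite{FR26}.

\section{Preliminaries}\label{sec:prelim}

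\subsection{Multisegments}

We write \emph{segments} as half-open intervals $[a,c)=\{a,\dots,c-1\}$ with integers $a<c$, called the \emph{beginning} and the \emph{end}. A \emph{multisegment} is a finite formal sum of segments, in which $[a,a)$ is read as $0$. Its \emph{support} is the union of its segments, as a multiset. For $\Delta=[a,c)$ and $\Delta'=[b,d)$ we write
\begin{align*}
\Delta\le\Delta' &\quad\text{if } a\le b \text{ and } c\le d,\\
\Delta\cpt\Delta' &\quad\text{if } a\le b\le c\le d,\\
\Delta\prec\Delta' &\quad\text{if } a< b\le c< d.
\end{align*}
In the last case $\Delta$ \emph{precedes} $\Delta'$. When $\Delta\cpt\Delta'$, their \emph{union-intersection} is
\[
\Delta*\Delta'=[a,d)+[b,c).
\]
It equals $\Delta+\Delta'$ unless $\Delta\prec\Delta'$. A \emph{ladder} is a multisegment $\sum_{i=1}^k[a_i,c_i)$, $k\ge0$, with $a_1<\dots<a_k$ and $c_1<\dots<c_k$. (This indexing is opposite to that of \cite{FR26}.) We put $\Delta^\vee=\{-x\colon x\in\Delta\}$ and extend ${}^\vee$ additively.

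\subsection{Representation Theory}

Representations are smooth, complex and of finite length, and a \emph{constituent} is an irreducible subquotient. Fix an irreducible cuspidal representation $\rho$ and identify the integer $x$ with $\rho|\det|^x$. Then $Z(\m)$ denotes the irreducible representation attached to $\m$ in \cite{Zel80}; its cuspidal support is the support of $\m$. We write $\times$ for normalised parabolic induction. For a representation $\pi$ of $\GL_n(F)$, we write $r(\pi)$ for the sum of its normalised Jacquet modules for the standard Levi subgroups $\GL_p(F)\times\GL_{n-p}(F)$, $0\le p\le n$. Besides the exactness of these functors and Frobenius reciprocity, we use the following facts.

\begin{enumerate}[(R1)]
\item \cite[Theorems 4.2 and 6.1]{Zel80}. If no segment of $\m$ precedes a segment of $\n$, then $Z(\m+\n)\hookrightarrow Z(\m)\times Z(\n)$. The representation $Z(\m)$ embeds in the product of the $Z(\Delta)$, $\Delta$ in $\m$, in a suitable order. It equals this product if no segment of $\m$ precedes another.

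\item \cite[Theorem 7.1]{Zel80}. If $Z(\mathfrak p)$ is a constituent of $Z(\m)\times Z(\n)$, then $\mathfrak p$ arises from $\m+\n$ by a sequence of union-intersections. In particular, every segment of $\mathfrak p$ is $\ge$ some segment of $\m+\n$.

\item \cite[Section 2]{LM16}. For irreducible $\pi,\pi_1,\pi_2$, we have $\pi\hookrightarrow\pi_1\times\pi_2$ if and only if $\pi_2\times\pi_1\twoheadrightarrow\pi$, if and only if $\pi^\vee\hookrightarrow\pi_2^\vee\times\pi_1^\vee$. Moreover $Z(\m)^\vee=Z(\m^\vee)$, formed with $\rho^\vee$ in place of $\rho$.

\item (Geometric lemma, \cite{BZ77}.) In the Grothendieck group, $r(\pi\times\pi')$ is the sum of the terms $(\sigma\times\sigma')\otimes(\tau\times\tau')$, where $\sigma\otimes\tau$ and $\sigma'\otimes\tau'$ run through the constituents of $r(\pi)$ and $r(\pi')$ with multiplicity. If $\sigma\otimes\tau$ is a quotient of $r(\pi)$, then the closed orbit gives a quotient $\sigma\otimes(\tau\times\pi')$ of $r(\pi\times\pi')$.

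\item \cite[Section 2]{KL12}. For a ladder $\ml=\sum_{i=1}^k[a_i,c_i)$,
\[
r(Z(\ml))=\bigoplus_{p} Z\Bigl(\sum_i[a_i,p_i)\Bigr)\otimes Z\Bigl(\sum_i[p_i,c_i)\Bigr),
\]
summed over the \emph{cuts} of $\ml$, that is, the sequences $p_1<\dots<p_k$ with $a_i\le p_i\le c_i$. (The formula is stated there for Langlands parameters. The Zelevinsky involution gives this form, and the sum is direct because its terms have different cuspidal supports.)

\item \cite[Proposition 6.15]{LM16}. For ladders $\ml_1,\ml_2$, the socle of $Z(\ml_1)\times Z(\ml_2)$ is irreducible. We denote its multisegment by $\soc(\ml_1,\ml_2)$.
\end{enumerate}

\subsection{Pairs of Ladders}

A pair of ladders will always be written as
\[
\ml_1=\sum_{i=1}^k\Delta_i,\quad \Delta_i=[a_i,c_i),\qquad\qquad
\ml_2=\sum_{j=1}^{k'}\Delta'_j,\quad \Delta'_j=[b_j,d_j),
\]
in increasing order. Following \cite{FR26}, we call the $\Delta_i$ \emph{white} and the $\Delta'_j$ \emph{black}. The relation $\Delta_i\le\Delta'_j$ persists when $i$ decreases or $j$ increases, so the following definition makes sense.

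\begin{defi}
The \emph{word} of $(\ml_1,\ml_2)$ is the shuffle $u$ of $\Delta_1\cdots\Delta_k$ and $\Delta'_1\cdots\Delta'_{k'}$ in which $\Delta_i$ comes before $\Delta'_j$ exactly when $\Delta_i\le\Delta'_j$.
\end{defi}

We identify a pair with its word and write $\soc(u)$. Deleting letters from $u$ gives the word of the remaining pair. A \emph{factor} of $u$ is a subword of consecutive letters. It is \emph{balanced} if it has equally many white and black letters. The word $u^\vee$ of $(\ml_2^\vee,\ml_1^\vee)$ is obtained by reversing $u$, dualising its letters and exchanging the colours. By (R3),
\begin{equation}\label{eq:dual}
\soc(u^\vee)=\soc(u)^\vee,
\end{equation}
where the left side is formed with $\rho^\vee$.

\section{Combinatorial Construction}\label{sec:comb}

\begin{defi}
A \emph{block} is a balanced factor, possibly empty, whose $t$-th white letter is $\cpt$ its $t$-th black letter for every $t$. We call these pairs of letters the \emph{pairs} of the block.
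\end{defi}

In a block, every prefix has at least as many white letters as black ones, and every suffix has at most as many. Also, if $x$ is balanced, then a factor $xy$ is a block if and only if $x$ and $y$ are.

Suppose that $xyz$ is a factor and that $xy$ and $yz$ are blocks. Then $y$ is both a suffix and a prefix of a block, so it is balanced. Hence $z$ is a block, and so is $xyz$. It follows that the maximal blocks of a word are disjoint.

\begin{defi}
For any word $u$, let $M(u)$ be the set of pairs of its maximal blocks. Let $\Phi(u)$ be the multisegment obtained from $\ml_1+\ml_2$ on replacing $\Delta+\Delta'$ by $\Delta*\Delta'$ for each $(\Delta,\Delta')\in M(u)$.
\end{defi}

A letter is thus matched exactly when it lies in a block. The definition is self-dual, so that $\Phi(u^\vee)=\Phi(u)^\vee$.

\begin{lem}\label{lem:add}
If $u=xv$ and $x$ is a block, then $M(u)=M(x)\sqcup M(v)$.
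\end{lem}
\begin{proof}
Write $u=xyz$, where $xy$ is the longest prefix which is a block. Then $y$ is a block, and no block meets both $xy$ and $z$. Hence $M(u)=M(x)\sqcup M(y)\sqcup M(z)$ and $M(v)=M(y)\sqcup M(z)$.
\end{proof}

We now recall the definitions of \cite[Sections 2.4 and 3]{FR26} in our notation. A pair is \emph{dominant} if $k\le k'$ and $\Delta_{k-t}\le\Delta'_{k'-t}$ for $0\le t<k$. Equivalently, no suffix of its word has more white letters than black ones. A dominant pair is \emph{permissible} if, for each $i$ and the least $j$ with $\Delta_i\le\Delta'_j$,
\begin{equation}\label{eq:perm}
b_{j+t}\le c_{i+t}\qquad(0\le t\le k-i).
\end{equation}
Its \emph{greedy matching} assigns to $\Delta_1,\Delta_2,\dots$ in turn the first unused black letter to the right.

For a non-dominant pair, the \emph{cut-off} $\Gamma$ is the last white letter such that the letters $\not\ge\Gamma$ form a dominant pair. These are exactly the letters before $\Gamma$. Write $u=vw$, with $w$ starting at $\Gamma$. Appending a black letter preserves dominance, so $v$ is the longest dominant prefix of $u$. Consequently,
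\begin{equation}\label{eq:tail}
\text{every non-empty prefix of $w$ has more white letters than black ones.}
\end{equation}
Otherwise $w$ would have a shortest non-empty balanced prefix $x$, and $vx$ would be dominant. In particular $w^\vee$ is dominant. The pair $u$ is called \emph{permissible} if $v$ and $w^\vee$ are, and its greedy matching consists of that of $v$ and the dual of that of $w^\vee$.

For a permissible pair, $\Psi(u)$ is obtained from $\ml_1+\ml_2$ by applying union-intersection to all pairs of the greedy matching.

\begin{lem}\label{lem:compare}
If $u$ is permissible, then its greedy matching is $M(u)$. Hence $\Psi(u)=\Phi(u)$.
\end{lem}
\begin{proof}
Let $u$ first be dominant. Its suffixes are dominant and permissible, so we can use induction on the length. A black first letter is unused in both matchings and can be deleted. If the first letter is white, let $x$ be the shortest non-empty balanced prefix, which exists since $k\le k'$. For its letters we have $\Delta_t\le\Delta'_t$, so the greedy matching pairs $\Delta_t$ with $\Delta'_t$. By \eqref{eq:perm} with $i=j=1$, the factor $x$ is a block. Lemma \ref{lem:add} now allows us to delete $x$.

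If $u$ is not dominant, then \eqref{eq:tail} shows that no suffix of a block starts at $\Gamma$. So $\Gamma$ lies in no block, and $M(u)=M(v)\sqcup M(w)$. Apply the dominant case to $v$ and $w^\vee$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
For every pair of ladders $(\ml_1,\ml_2)$,
\[
\soc\bigl(Z(\ml_1)\times Z(\ml_2)\bigr)=Z\bigl(\Phi(\ml_1,\ml_2)\bigr).
\]
In particular, if the pair is permissible, then this socle is $Z(\Psi(\ml_1,\ml_2))$.
\end{thm}

The second assertion is \cite[Theorem 4.1]{FR26}. It follows from the first by Lemma \ref{lem:compare}.

\begin{ex}
Let $\ml_1=[1,4)+[2,5)$ and $\ml_2=[3,6)+[5,7)$. The word $\Delta_1\Delta_2\Delta'_1\Delta'_2$ is a block, and $\soc(\ml_1,\ml_2)=[1,6)+[3,4)+[2,7)$. If we replace $[5,7)$ by $[6,7)$, the pair is no longer permissible. The only non-empty block is then $\Delta_2\Delta'_1$, and $\soc(\ml_1,\ml_2)=[1,4)+[2,6)+[3,5)+[6,7)$.
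\end{ex}

We need three lemmata on representations. The first removes the lowest segments from a product.

\begin{lem}\label{lem:peel}
Let $\ml_1,\ml_2$ be ladders and $\md$ a multisegment such that no segment of $\ml_1+\ml_2$ is $\le$ a segment of $\md$. Then the socle of $Z(\ml_1)\times Z(\ml_2+\md)$ is $Z(\soc(\ml_1,\ml_2)+\md)$.
\end{lem}
\begin{proof}
Put $\Pi=Z(\ml_1)\times Z(\ml_2)$. By (R1) and (R2), both $Z(\ml_1)\times Z(\ml_2+\md)$ and $Z(\soc(\ml_1,\ml_2)+\md)$ embed in $\Pi\times Z(\md)$. So it suffices to show that $\Pi\times Z(\md)$ has irreducible socle.

Let $R(\pi)$ be the direct summand of $r(\pi)$ on which the second tensor factor has the support of $\md$. In (R4), constituents $\sigma\otimes\tau$ of $r(\Pi)$ and $\sigma'\otimes\tau'$ of $r(Z(\md))$ contribute to $R(\Pi\times Z(\md))$ only if $\tau$ and $\sigma'$ have the same support $E$. By (R1), (R4) and (R5), $E$ is then a union of final parts of segments of $\ml_1+\ml_2$, and also a union of initial parts of segments of $\md$. Suppose that $E$ is not empty. Choose $\Delta$ in $\ml_1+\ml_2$ whose final part contains $\min E$, and then $\Delta'$ in $\md$ whose initial part contains $\max\Delta$. We get $\min\Delta\le\min E\le\min\Delta'$ and $\max\Delta\le\max\Delta'$, against the hypothesis.

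Hence $E$ is empty, and the natural surjection $R(\Pi\times Z(\md))\to\Pi\otimes Z(\md)$ is an isomorphism. Its target has irreducible socle by (R6). The functor $R$ is exact, and by Frobenius reciprocity it kills no non-zero subrepresentation of $\Pi\times Z(\md)$. So $\Pi\times Z(\md)$ cannot contain a direct sum of two non-zero subrepresentations.
\end{proof}

\begin{lem}\label{lem:two}
Assume that $\Delta_1\le\Delta'_1$, and let $Z(\n)$ be a constituent of $Z(\Delta_1)\times Z(\ml_2)$. Then $\n=\Delta_1+\ml_2$, or else $\Delta_1\cpt\Delta'_1$ and $\n=\Delta_1*\Delta'_1+(\ml_2-\Delta'_1)$.
\end{lem}
\begin{proof}
The least element in the support of $\n$ is $a_1$. Let $\md$ be the sum of the segments of $\n$ which begin there. By (R1) and Frobenius reciprocity, $Z(\n-\md)\otimes Z(\md)$ is a constituent of $r(Z(\Delta_1)\times Z(\ml_2))$. Its first factor does not involve $a_1$, so all of $\Delta_1$ goes into the second. By (R4) and (R5), there is a cut $p$ of $\ml_2$ such that
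\[
\n-\md=\sum_j[b_j,p_j),\qquad Z(\md)\text{ is a constituent of }Z(\Delta_1)\times Z(\mr),\quad \mr=\sum_j[p_j,d_j).
\]

We claim that $p_j=d_j$ for all $j\ge2$. If not, take the largest $j$ with $p_j<d_j$ and put $t=d_{j-1}$, so that $c_1\le t<d_j$. The union of the segments of $\md$ is an interval containing $a_1$ and $d_j-1$, hence $t$. The only segment of $\Delta_1+\mr$ which can contain $t$ is $[p_j,d_j)$. Therefore $p_{j-1}<p_j\le t$, and both $[p_{j-1},t)$ and $[p_j,d_j)$ are segments of the ladder $\mr$. By (R1), $Z(\md)$ is a product of segment representations. So $r(Z(\md))$ has a constituent whose first factor is supported on integers $<t$ and whose second factor is supported on integers $\ge t$. By (R4), so does $r(Z(\mr))$. This cuts two segments of $\mr$ at the same place $t$, which (R5) forbids. The claim follows.

Thus $\mr=[p_1,d_1)$ and $\n=\md+[b_1,p_1)+(\ml_2-\Delta'_1)$. If $p_1=d_1$ or $p_1=a_1$, then $\md=\Delta_1+\mr$ by (R2), and $\n=\Delta_1+\ml_2$ (note that $p_1=a_1$ forces $b_1=p_1$). Otherwise $\mr$ is a segment which does not begin at $a_1$. As all segments of $\md$ do, (R2) forces $p_1=c_1$ and $\md=[a_1,d_1)$. This is the second alternative.
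\end{proof}

\begin{lem}\label{lem:block}
If the whole word $u$ is a block, then every segment of $\soc(u)$ is $\ge$ some segment of $\Phi(u)$.
\end{lem}
\begin{proof}
We have $k=k'$ and $a_i\le b_i\le c_i\le d_i$ for all $i$. Put
\[
U=Z\Bigl(\sum_i[a_i,d_i)\Bigr),\qquad N=Z\Bigl(\sum_i[b_i,c_i)\Bigr),\qquad T=Z\Bigl(\sum_i[c_i,d_i)\Bigr).
\]
By (R5) for the cut $c_1<\dots<c_k$, the module $r(U)$ has the quotient $Z(\ml_1)\otimes T$, and $r(Z(\ml_2))$ has the quotient $N\otimes T$. The latter gives $Z(\ml_2)\hookrightarrow N\times T$, and so $T\times N\twoheadrightarrow Z(\ml_2)$ by (R3). With (R4) we obtain
\[
r(U\times N)\twoheadrightarrow Z(\ml_1)\otimes(T\times N)\twoheadrightarrow Z(\ml_1)\otimes Z(\ml_2),
\]
and hence a non-zero map $U\times N\to Z(\ml_1)\times Z(\ml_2)$. By (R6) its image contains the socle, which is thus a constituent of $U\times N$. The multisegments of $U$ and $N$ add up to $\Phi(u)$, so (R2) finishes the proof.
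\end{proof}

For a non-empty word $u$, let $u'$ be $u$ without its first letter. If both colours occur, let $u''$ be $u$ without $\Delta_1$ and $\Delta'_1$.

\begin{prop}\label{prop:first}
Let $f$ be either $\Phi$ or $\soc$, and let $u$ be a word with first letter $\Delta$. Then at least one of the following holds:
\begin{enumerate}[(A)]
\item $f(u)=\Delta+f(u')$;
\item the first letter is white, $\Delta_1\cpt\Delta'_1$, and $f(u)=\Delta_1*\Delta'_1+f(u'')$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f=\Phi$. If the first letter lies in no block, then (A) holds. Otherwise $u=xv$ for a non-empty block $x$. Then $x''$ is a block too and $u''=x''v$, so Lemma \ref{lem:add} gives (B).

Let $f=\soc$. If $\ml_2=0$, then (A) is clear. If the first letter is black, then no other letter is $\le\Delta'_1$, and Lemma \ref{lem:peel} with $\md=\Delta'_1$ gives (A). In the remaining case $\Delta_1\le\Delta'_1$. By (R1), $Z(\soc(u))$ embeds in $Z(\ml_1-\Delta_1)\times Z(\Delta_1)\times Z(\ml_2)$. Being irreducible, it embeds in $Z(\ml_1-\Delta_1)\times Z(\n)$ for some $\n$ as in Lemma \ref{lem:two}.

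If $\n=\Delta_1+\ml_2$ and $\Delta_1\ne\Delta'_1$, then no other letter is $\le\Delta_1$, and Lemma \ref{lem:peel} with $\md=\Delta_1$ gives (A). Otherwise $\Delta_1\cpt\Delta'_1$ and $\n=(\ml_2-\Delta'_1)+\md$ with $\md=[a_1,d_1)+[b_1,c_1)$. Every letter of $u''$ has beginning $>a_1$ and end $>c_1$, so Lemma \ref{lem:peel} gives (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\soc(u)\ne\Phi(u)$ for some $\rho$ and $u$, and choose them so that $u$ has as few letters as possible. Then $u$ is not empty, and $\soc$ and $\Phi$ satisfy different alternatives of Proposition \ref{prop:first} at $u$. Thus $\Delta_1\cpt\Delta'_1$, and $\soc(u)$ and $\Phi(u)$ are, in some order,
\[
\m_A=\Delta_1+\Phi(u')\qquad\text{and}\qquad \m_B=\Delta_1*\Delta'_1+\Phi(u'').
\]
If $a_1=b_1$ or $c_1=d_1$, then no white letter of $u'$ is $\le\Delta'_1$. So $u'$ starts with the black letter $\Delta'_1$, and Proposition \ref{prop:first} gives $\m_A=\Delta_1+\Delta'_1+\Phi(u'')=\m_B$, which is false. Hence $\Delta_1\prec\Delta'_1$. It follows that no segment of $\m_B$ is $\le\Delta_1$, since $[a_1,d_1)$ ends later and all the others begin later. In particular, $\Delta_1$ occurs in exactly one of $\soc(u)$ and $\Phi(u)$.

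By \eqref{eq:dual}, $u^\vee$ is also a shortest counterexample. Applying these conclusions to it, we find that
\begin{equation}\label{eq:last}
\Delta_k\prec\Delta'_{k'},\quad\text{and $\Delta'_{k'}$ occurs in exactly one of $\m_A$ and $\m_B$.}
\end{equation}

The word $u$ is not a block. Otherwise $\Phi(u)=\m_B$ and $\soc(u)=\m_A$, and the segment $\Delta_1$ of $\m_A$ would contradict Lemma \ref{lem:block}. We show that this is incompatible with \eqref{eq:last}.

Since $\Delta_k\prec\Delta'_{k'}$, the last letter of $u$ is $\Delta'_{k'}$. No other letter has the same end, and its union with a white letter is strictly larger than $\Delta'_{k'}$. So $\Delta'_{k'}$ occurs in $\m_A$ if and only if it is unmatched in $u'$, that is, if and only if $u'$ does not end in a non-empty block. For $k'\ge2$ the same holds for $\m_B$ and $u''$, while for $k'=1$ it does not occur in $\m_B$.

If $k'=1$, then $k\ge2$ because $u$ is not a block. So $u'$ ends in the block $\Delta_k\Delta'_1$, and $\Delta'_1$ occurs in neither $\m_A$ nor $\m_B$. This contradicts \eqref{eq:last}.

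If $k'\ge2$, write $u=\Delta_1\cdots\Delta_s\Delta'_1v$, where $v$ is not empty, and put
\[
y_t=\Delta_t\cdots\Delta_s\Delta'_1v,\qquad z_t=\Delta_{t+1}\cdots\Delta_s\,v\qquad(1\le t\le s).
\]
We have $\Delta_t\cpt\Delta'_1$, because $\Delta_t\le\Delta'_1$ and $b_1\le c_1\le c_t$. Hence $y_t$ is a block if and only if $z_t$ is. As $y_1=u$ is not a block, neither is $z_1$. Apart from suffixes of $v$, which are common to $u'$ and $u''$, the only suffixes that can be blocks are therefore $y_2,\dots,y_s$ in $u'$ and $z_2,\dots,z_s$ in $u''$. So $u'$ ends in a non-empty block if and only if $u''$ does. This again contradicts \eqref{eq:last}.
\end{proof}

\section{Relation to RSK}\label{sec:rsk}

Let $X_n$ be the set of pairs $(I,J)$ of subsets of $\{1,\dots,n\}$ with $|I|=|J|$, so that $|X_n|=\binom{2n}{n}$. For $I=\{i_1<\dots<i_k\}$, $J=\{j_1<\dots<j_k\}$ and $\sigma\in S_n$, put
\[
\ml_{I,J}=\sum_{t=1}^k[i_t,j_t+n),\qquad \m_\sigma=\sum_{i=1}^n[i,\sigma(i)+n).
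\]
Write $I^c,J^c$ for the complements. By \cite[Corollary 4.13]{Gur20}, we have $\soc(\ml_{I,J},\ml_{I^c,J^c})=\m_\sigma$ for a $321$-avoiding permutation $\sigma=\psi(I,J)$. There are $\frac1{n+1}\binom{2n}{n}$ such permutations.

\begin{thm}[{\cite[Theorem 5.5]{FR26}}]
Every $321$-avoiding permutation in $S_n$ has exactly $n+1$ preimages under $\psi$.
\end{thm}

We follow \cite{FR26} in labelling the preimages by their cut-offs. The sets $G_j$ below are the points on Viennot's shadow lines, so the reconstruction in the proof is their mixed RSK map.

\begin{proof}
Let $u$ be the word of $(\ml_{I,J},\ml_{I^c,J^c})$. Its beginnings are distinct, its ends are distinct, and every beginning is smaller than every end. In particular $u$ is permissible. By Theorem \ref{thm:main}, $\Phi(u)=\m_{\psi(I,J)}$. If $u$ is not dominant, its cut-off $\Gamma$ is unmatched, and so is one of the $n$ segments of $\Phi(u)$. If $u$ is dominant, put $\Gamma=\infty$. The map $(I,J)\mapsto(\Phi(u),\Gamma)$ then takes values in a set of size $\binom{2n}{n}$, which has $n+1$ elements for each $321$-avoiding permutation. It suffices to show that this map is injective.

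Suppose first that $u$ is dominant, so that all white letters are matched. Let $G_j=\{[a_i,d_j),[b_j,c_i)\}$ if $\Delta'_j$ is matched with $\Delta_i$, and $G_j=\{\Delta'_j\}$ if $\Delta'_j$ is unmatched. These sets partition $\Phi(u)$, and $G_j$ determines $\Delta'_j$ and its partner. We claim that $G_j$ is the set of $\le$-maximal elements of $G_1\cup\dots\cup G_j$. Granting this, we recover $u$ from $\Phi(u)$ by repeatedly removing the maximal elements.

All elements of $G_1\cup\dots\cup G_j$ are $\le\Delta'_j$. Those of $G_j$ have beginning $b_j$ or end $d_j$, so they are maximal. It remains to see that each element of $G_{j-1}$ lies below an element of $G_j$. This is clear if $\Delta'_j$ is unmatched. If $\Delta'_{j-1}$ and $\Delta'_j$ are both matched, compare union with union and intersection with intersection. If only $\Delta'_j$ is matched, say with $\Delta_i$, then $\Delta'_{j-1}$ comes before their block. Hence $b_{j-1}<a_i$ or $d_{j-1}<c_i$, and accordingly $\Delta'_{j-1}\le[a_i,d_j)$ or $\Delta'_{j-1}\le[b_j,c_i)$. This proves the claim.

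If $u$ is not dominant, write $u=vw$ as in Section \ref{sec:comb}, so that $\Phi(u)=\Phi(v)+\Phi(w)$. Every segment of $\Phi(w)$ is $\ge\Gamma$. No segment of $\Phi(v)$ is, because it is either a letter of $v$ or shares its beginning or end with a white letter of $v$. So $(\Phi(u),\Gamma)$ determines $\Phi(v)$ and $\Phi(w^\vee)$. The previous argument then recovers the dominant words $v$ and $w^\vee$, and hence $u$.
\end{proof}

\begin{thebibliography}{KKKO15}

\bibitem[BM25]{BM25} M. Brito and A. Moura, \emph{Imaginary modules arising from tensor products of snake modules}, arXiv:2505.21159.

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 441--472.

\bibitem[Dro26]{Dro26} J. Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

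\bibitem[FR26]{FR26} I. Fischer and M. Reibnegger, \emph{A mixed Robinson--Schensted--Knuth construction in the representation theory of $\GL_n$ over local non-Archimedean fields}, arXiv:2608.27173.

\bibitem[GL21]{GL21} M. Gurevich and E. Lapid, \emph{Robinson--Schensted--Knuth correspondence in the representation theory of the general linear group over a non-archimedean local field}, Represent. Theory 25 (2021); arXiv:1902.09180.

\bibitem[Gur20]{Gur20} M. Gurevich, \emph{Decomposition rules for the ring of representations of non-Archimedean $GL_n$}, Int. Math. Res. Not. IMRN (2020); arXiv:1609.04542.

\bibitem[Gur21]{Gur21} M. Gurevich, \emph{Quantum invariants for decomposition problems in type $A$ rings of representations}, J. Combin. Theory Ser. A 180 (2021); arXiv:1711.01721.

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015), 377--396.

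\bibitem[KL12]{KL12} A. Kret and E. Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris 350 (2012), 937--940.

\bibitem[LM16]{LM16} E. Lapid and A. M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. (N.S.) 22 (2016), 2347--2400; arXiv:1411.6310.

\bibitem[LM25]{LM25} E. Lapid and A. M\'inguez, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties II: applications and conjectures for representations of $\GL_n$ over a non-archimedean local field}, Pure Appl. Math. Q. 21 (2025).

\bibitem[LM26]{LM26} E. Lapid and A. M\'inguez, \emph{Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties in type $A$}, arXiv:2610.26764.

\bibitem[Zel80]{Zel80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 165--210.

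\end{thebibliography}
\end{document}
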